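# Super-resolution of positive sources: a short proof by residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Morgenshtern's stability theorem for super-resolution of positive sources on an arbitrarily fine grid. The proof constructs no interpolating polynomials. It applies the residue theorem to the Cauchy transform of the error, multiplied by one explicit weight. It also removes the theorem's minimum-separation hypothesis, replaces the density constant 1.87 by any constant greater than 1, and removes the factor $r^{2r+4}$ from the bound.

## 1. Introduction

### The problem

Identify measures on $\mathbb T=\mathbb R/\mathbb Z$ with 1-periodic measures on $\mathbb R$. Identify a vector $x\in\mathbb R^N$ with the measure $\sum_n x_n\delta_{n/N}$ on $\mathbb T$. Write
$$
\langle g,\mu\rangle=\int_{[0,1)}g\,d\mu,\qquad \|\mu\|_1=|\mu|([0,1)),\qquad \hat\mu(k)=\langle e^{-2\pi ikt},\mu\rangle .
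$$

Let $1\le f\le F\le N$ be integers with $N>2f$. Let $Q$ be the orthogonal projection of $\mathbb R^N$ onto the frequencies $|k|\le f$. We observe $s=Qx+z$, where $x\ge0$ is the signal and $z\in\mathbb R^N$ is noise. The estimate is any solution of the linear program
$$
x^\star\in\operatorname*{argmin}_{\tilde x\ge0}\ \|s-Q\tilde x\|_1. \tag{CVX}
$$
The error is measured after discrete convolution with the Fejér kernel:
$$
k_{\rm hi}(t)=\frac1N\sum_{|k|\le F}\Big(1-\frac{|k|}{F+1}\Big)e^{2\pi ikt}\ge0,\qquad
(k_{\rm hi}*h)_n=\sum_{m=0}^{N-1}k_{\rm hi}\Big(\frac{n-m}N\Big)h_m .
$$
The super-resolution factor is $\mathrm{SRF}=F/f$. In the notation of [M], $f=1/\lambda_{\rm lo}$ and $F=1/\lambda_{\rm hi}$.

A subset of $\mathbb R$ is *$d$-separated* if its distinct points are at distance at least $d$. We call a 1-periodic set *$(d,r)$-regular* if it is a disjoint union of $r$ sets, possibly empty, that are each $d$-separated. For $d<1$, this includes the periodic extension of every set in the Rayleigh class $\mathcal R(d,r)$ of [M].

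### Previous results

Donoho [D] identified Rayleigh regularity as the property that governs stability. Candès and Fernandez-Granda [CF1, CF2] proved an $\mathrm{SRF}^2$ bound for well-separated sources. Morgenshtern and Candès [MC] treated positive sources for every $r$, with a bound of order $(N/f)^{2r}$, which deteriorates as the grid is refined. Morgenshtern then obtained a bound independent of $N$.

**Theorem** ([M, Theorem 1]). *Suppose that $x\ge0$, $\operatorname{supp}x\in\mathcal R(1.87\,r/f,\,r)$, $f\ge128r$ and $\mathrm{SRF}>12$. Suppose also that the points of $\operatorname{supp}x$ are at least $2/F$ apart. Then*
$$
\|k_{\rm hi}*(x^\star-x)\|_1\le r^{2r+4}c^{\,r+1}\,\mathrm{SRF}^{2r}\,\|z\|_1 .
$$

Here $c$ is an explicit numerical constant. The definitions in [M] give $c\ge c_{u6}/c_{l3}>10^{16}$.

The proof in [M] builds three dual trigonometric polynomials on top of the numerical interpolation estimates of [CF1]. It controls them through a long case analysis of derivatives of products. It then splits the error into four terms using a Taylor expansion of $k_{\rm hi}$. I know of no other proof. Related work on positive sources [DDP, LHA] concerns support recovery, with exponents that depend on the total number of sources.

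Whether the separation $2/F$ is needed is posed as an open problem in [M, §2.2.4]. Section 2.2.5 of that paper suggests that 1.87 could be lowered to 1.26 using [FG].

### What is new

**Theorem 1.** *For every $\kappa>1$ there is a constant $B=B(\kappa)$ with the following property. If $r\ge1$, $x\ge0$ and $\operatorname{supp}x$ is $(\kappa r/f,\,r)$-regular, then every solution of (CVX) satisfies*
$$
\|k_{\rm hi}*(x^\star-x)\|_1\le 20\,B^r\,\mathrm{SRF}^{2r}\,\|z\|_1 .
$$
*For $\kappa=1.87$ one can take $B=10^{12}$.*

This implies Morgenshtern's theorem, including its constant. No minimum separation is assumed, and neither is $f\ge128r$ or $\mathrm{SRF}>12$.

The main contribution is the proof, given in Sections 2–4. It uses no result from the super-resolution literature. Its tools are textbook facts:

- the residue theorem and the maximum principle;
- the mean of $|G|$ over circles centred at 0 is nondecreasing in the radius, for $G$ holomorphic in the unit disc;
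- the Poisson kernels $P_y(t)=\dfrac{y}{\pi(t^2+y^2)}$ have integral 1 and satisfy $P_a*P_b=P_{a+b}$.

The idea is to compare two decay rates. Once the low frequencies of the error are removed, its Cauchy transform decays at least as fast as $e^{-2\pi fy}$ at height $y$. Positivity shows that, above the noise level, it cannot decay much faster than $e^{-2\pi fy/\kappa}$. Since $\kappa>1$, the transform must be controlled by the noise.

Two ideas are borrowed. Testing the error against a nonnegative function that vanishes on the support goes back at least to [DJHS], and taking that function to be a product over $r$ separated classes is from [MC]. Studying a spectral gap through a holomorphic extension is a classical approach to the Sturm–Hurwitz theorem; see [EN].

## 2. Reduction to an inequality for measures

Fix $\kappa>1$. Choose $\beta\ge1$ so large that
$$
B:=2700\,\kappa^2\beta^3e^{2\pi\beta}\ \le\ \tfrac12\,e^{2\pi\kappa\beta}. \tag{1}
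$$
For $\kappa=1.87$, take $\beta=5/2$. Then $B<10^{12}$, while the right side exceeds $2\cdot10^{12}$.

**Theorem 2.** *Let $r\ge1$ and $F\ge f\ge1$ be integers, and let $T$ be $(\kappa r/f,\,r)$-regular. Let $h$ and $\ell$ be real, finitely supported measures on $\mathbb T$. Suppose that $h\ge0$ outside $T$ and that $\hat h(k)=\hat\ell(k)$ for $|k|\le f$. Then every trigonometric polynomial $g$ of degree at most $F$ satisfies*
$$
|\langle g,h\rangle|\le5\,B^r(F/f)^{2r}\,\|g\|_\infty\,\|\ell\|_1 .
$$

*Proof of Theorem 1 from Theorem 2.* Take $T=\operatorname{supp}x$, $h=x^\star-x$ and $\ell=Qh$. These satisfy the hypotheses of Theorem 2. Since $x$ is feasible for (CVX),
$$
\|\ell\|_1\le\|Qx^\star-s\|_1+\|s-Qx\|_1\le2\|z\|_1 .
$$
Let $\sigma_n$ be the sign of $(k_{\rm hi}*h)_n$, and put $g(t)=\sum_{n=0}^{N-1}\sigma_nk_{\rm hi}(n/N-t)$. Then $g$ has degree at most $F$, and $\langle g,h\rangle=\|k_{\rm hi}*h\|_1$. Summing over the grid kills every frequency not divisible by $N$. As $F\le N$, this gives
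$$
|g(t)|\le\sum_{n=0}^{N-1}k_{\rm hi}(n/N-t)\le1+\frac2{N+1}\le2 .
$$
Now apply Theorem 2. ∎

## 3. The weight

Put
$$
d=\kappa r/f,\qquad b=\beta d,\qquad \Lambda=e^{2\pi\beta},
$$
and define
$$
q(w)=\prod_{v\in T}\tanh^2\frac{\pi(w-v)}{4b}.
$$
The product runs over the periodic set $T\subset\mathbb R$. It is the square of the standard Blaschke product for the strip $|\operatorname{Im}w|<b$.

The factors tend to 1 exponentially as $|v|\to\infty$, so $q$ is holomorphic in $|\operatorname{Im}w|<2b$. It is 1-periodic, nonnegative on $\mathbb R$, and zero on $T$. The identity
$$
|\tanh(\xi+i\theta)|^2=\frac{\sinh^2\xi+\sin^2\theta}{\sinh^2\xi+\cos^2\theta} \tag{2}
$$
shows that $|q|\le1$ for $|\operatorname{Im}w|\le b$. We need one lower bound for $|q|$.

**Lemma.** *For $0<a\le b/2$ and $\tau\in\mathbb R$,*
$$
\int_{\mathbb R}\frac{P_b(t-\tau)}{|q(t+ia)|}\,dt\le\frac ab\Big(9\beta\Lambda\,\frac{b^2}{a^2}\Big)^r .
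$$

*Proof.* We start with a comparison between sums and integrals. Let $V$ be $d$-separated, and let $v_0\in V$ be a point nearest to $t$. If $\phi\ge0$ is even and nonincreasing on $(0,\infty)$, then
$$
\sum_{v\in V\setminus\{v_0\}}\phi(t-v)\le\frac1d\int_{\mathbb R}\phi . \tag{3}
$$
To see this, attach to each $v\ne v_0$ the interval of length $d$ that starts at $v$ and extends towards $v_0$. These intervals do not overlap. On the interval attached to $v$ we have $\phi(t-\cdot)\ge\phi(t-v)$.

Next, (2) gives two bounds for $0<\theta\le\pi/4$:
$$
|\coth(\xi+i\theta)|^2\le\coth^2\xi,\qquad
|\coth(\xi+i\theta)|^2\le1+\frac1{\sinh^2\xi+\tan^2\theta}\le1+\frac1{\xi^2+\theta^2}.
$$

Split $T$ into $d$-separated sets $V_1,\dots,V_r$, and factor $q=q_1\cdots q_r$ accordingly. In $q_j(t+ia)$, apply the second bound to the point $v_0\in V_j$ nearest to $t$, and the first bound to all other points. The function $\phi(t)=\log\coth^2(\pi t/(4b))$ has integral $2\pi b$, because
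$$
\int_0^\infty\log\coth\xi\,d\xi=\sum_{n\ge1\text{ odd}}\frac1{n^2}=\frac{\pi^2}8 .
$$
By (3), the other points therefore contribute a factor of at most $e^{2\pi b/d}=\Lambda$. Since $16/\pi^2<2$,
$$
\frac1{|q_j(t+ia)|}\le\Lambda\Big(1+\frac{2b^2}{(t-v_0)^2+a^2}\Big).
$$
This yields two estimates, both trivially true if $V_j$ is empty:
$$
\frac1{|q_j(t+ia)|}\le3\Lambda\frac{b^2}{a^2},\qquad
\frac1{|q_j(t+ia)|}\le\Lambda\Big(1+\frac{2\pi b^2}a\sum_{v\in V_j}P_a(t-v)\Big).
$$

Use the second estimate for $j=1$. By $P_a*P_b=P_{a+b}$ and (3),
$$
\begin{aligned}
\int_{\mathbb R}\frac{P_b(t-\tau)}{|q_1(t+ia)|}\,dt
&\le\Lambda\Big(1+\frac{2\pi b^2}a\sum_{v\in V_1}P_{a+b}(\tau-v)\Big)\\
&\le\Lambda\Big(1+\frac{2\pi b^2}a\Big(\frac1{\pi b}+\frac1d\Big)\Big)\le9\beta\Lambda\,\frac ba .
\end{aligned}
$$
Use the first estimate for the remaining $r-1$ factors. ∎

## 4. Proof of Theorem 2

Put $\varepsilon=\|\ell\|_1$ and $u=h-\ell$, so that $\hat u(k)=0$ for $|k|\le f$.

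### Step 1. The Cauchy transform

Define
$$
U(w)=\frac i2\int_{[0,1)}\cot\pi(w-\tau)\,du(\tau),\qquad
m(y)=\int_0^1|U(t+iy)|\,dt\quad(y>0).
$$
The function $U$ is meromorphic and 1-periodic. Its poles are the atoms $\tau$ of $u$. They are simple, with residues $\frac i{2\pi}u(\{\tau\})$. Since $u$ is real, $|U(\bar w)|=|U(w)|$.

For $\operatorname{Im}w>0$ we have $\frac i2\cot\pi w=\frac12+\sum_{k\ge1}e^{2\pi ikw}$, and hence
$$
U(w)=\sum_{k>f}\hat u(k)e^{2\pi ikw}=e^{2\pi ifw}\,G(e^{2\pi iw}),
$$
with $G$ holomorphic in the unit disc. Monotonicity of the circular means of $|G|$ gives
$$
e^{2\pi fb}\,m(b)\le e^{2\pi fa}\,m(a)\qquad(0<a\le b). \tag{4}
$$

Let $\psi$ be 1-periodic and holomorphic near the strip $|\operatorname{Im}w|\le y$. Integrate $\psi U$ around one period of this strip, with the vertical sides avoiding the poles. The vertical sides cancel, so the residue theorem gives
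$$
|\langle\psi,u\rangle|\le2\,m(y)\max_{|\operatorname{Im}w|=y}|\psi(w)|. \tag{5}
$$

### Step 2. Positivity

On the real line, $q\ge0$ and $q$ vanishes wherever $h$ is negative. Hence $q|h|=qh$. Using $|q|\le1$, and (5) with $\psi=q$ and $y=b$, we get
$$
\langle q,|u|\rangle\le\langle q,h\rangle+\varepsilon\le\langle q,u\rangle+2\varepsilon\le2m(b)+2\varepsilon .
$$
So the positive periodic measure
$$
d\nu(\tau)=q(\tau)\,d|u|(\tau)+2\,|U(\tau+ib)|\,d\tau
$$
satisfies
$$
\|\nu\|_1\le4\,(m(b)+\varepsilon). \tag{6}
$$

### Step 3. A reverse of (4)

Let $0<a\le b/2$ and $w=t+ia$. We use a Cauchy kernel modified to decay quadratically:
$$
K(\eta)=\frac1\eta-\frac1{\eta+2ib}=\frac{2ib}{\eta(\eta+2ib)} .
$$
In the strip $|\operatorname{Im}\zeta|\le b$, the function $\zeta\mapsto q(\zeta)U(\zeta)K(w-\zeta)$ can have poles only at $w$ and at the atoms of $u$. The residue theorem gives
$$
2\pi i\,q(w)U(w)=\Big(\int_{\mathbb R+ib}-\int_{\mathbb R-ib}\Big)q(\zeta)U(\zeta)K(w-\zeta)\,d\zeta-\int_{\mathbb R}q(\tau)K(w-\tau)\,du(\tau). \tag{7}
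$$
To justify this, use rectangles with vertical sides at $t_0\pm n$, where $t_0$ is not an atom and the integer $n$ tends to infinity. On those sides $qU$ is bounded, by periodicity, and $K(w-\zeta)=O(n^{-2})$.

Every argument $\eta=\xi+iy$ of $K$ in (7) has $y\in\{a-b,\ a,\ a+b\}$. Thus $|y|\ge a$ and $y+2b\ge b$, so
$$
|\eta|\ge\frac ab\sqrt{\xi^2+b^2},\qquad|\eta+2ib|\ge\sqrt{\xi^2+b^2}.
$$
It follows that $|K(\eta)|\le2\pi\frac baP_b(\xi)$. Taking absolute values in (7) now gives
$$
|q(t+ia)\,U(t+ia)|\le\frac ba\int_{\mathbb R}P_b(t-\tau)\,d\nu(\tau).
$$
Divide by $|q(t+ia)|$ and integrate over $0\le t\le1$. By periodicity and Tonelli's theorem,
$$
m(a)\le\frac ba\int_{[0,1)}\int_{\mathbb R}\frac{P_b(t-\tau)}{|q(t+ia)|}\,dt\,d\nu(\tau).
$$
The Lemma and (6) therefore give
$$
m(a)\le\Big(36\beta\Lambda\,\frac{b^2}{a^2}\Big)^r(m(b)+\varepsilon).
$$

For $L\ge f$, take $a=r/(\pi L)$. This is allowed because $b/a=\pi\kappa\beta L/f>2$. Since $e^{2\pi La}=e^{2r}$ and $36\pi^2e^2<2700$, we obtain
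$$
e^{2\pi La}\,m(a)\le B^r(L/f)^{2r}\,(m(b)+\varepsilon),\qquad a=\frac r{\pi L}. \tag{8}
$$

### Step 4. Apply (8) twice

First take $L=f$. Since $fb=\kappa\beta r$, the inequalities (4), (8) and (1) give
$$
m(b)\le\big(Be^{-2\pi\kappa\beta}\big)^r(m(b)+\varepsilon)\le\tfrac12\,(m(b)+\varepsilon).
$$
As $m(b)$ is finite, $m(b)\le\varepsilon$.

Now take $L=F$ and $a=r/(\pi F)$. The functions $e^{\pm2\pi iFw}g(w)$ are polynomials in $e^{\pm2\pi iw}$. The maximum principle therefore gives $|g(t\pm ia)|\le e^{2\pi Fa}\|g\|_\infty$. By (5) and (8),
$$
|\langle g,u\rangle|\le2\,e^{2\pi Fa}\,m(a)\,\|g\|_\infty\le4\,B^r(F/f)^{2r}\,\varepsilon\,\|g\|_\infty .
$$
Finally, $h=u+\ell$ and $|\langle g,\ell\rangle|\le\varepsilon\|g\|_\infty$. This proves Theorem 2, and with it Theorem 1. ∎

## 5. Remarks

These remarks are not needed for the proof. The two examples are of standard type; compare [D, MC].

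**Other settings.** For $F=N-1$, convolution with $k_{\rm hi}$ is the identity on $\mathbb R^N$. Theorem 1 then gives $\|x^\star-x\|_1\le20B^r(N/f)^{2r}\|z\|_1$. This is the estimate of [MC] with a different constant, now for every $\kappa>1$. Theorem 2 involves no grid, so it also applies to spikes at arbitrary positions. I have not tried to optimize $B$.

**Theorem 1 fails for every $\kappa<1$.** Let $n=f+1$ be a multiple of $r$ with $f/n\ge\kappa$, and let $2n$ divide $N$. Let $x$ have unit masses on $\frac1n\mathbb Z$. Its support is $(\kappa r/f,r)$-regular. The translate $x^\star$ of $x$ by $1/(2n)$ has the same Fourier coefficients for $|k|\le f$, so it solves (CVX) with $z=0$. The coefficients at frequency $n$ differ, so $k_{\rm hi}*(x^\star-x)\ne0$ when $F\ge n$.

**The exponent $2r$ in Theorem 1 cannot be lowered.** Fix $r$ and $f\ge\kappa r$. Let $F>2f$ be even, and let $F$ divide $N$. Let $h$ be the $2r$-fold convolution power of $\delta_0-\delta_{1/F}$, so that $|\hat h(k)|=|2\sin(\pi k/F)|^{2r}$. Take $x=h^-$, which has $r$ atoms per period, and take $z=Qh$. Then $x^\star=h^+$ solves (CVX) with zero residual. The coefficient at frequency $F/2$ gives $\|k_{\rm hi}*h\|_1\ge4^r/2$, whereas
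$$
\|z\|_1\le\sum_{|k|\le f}|\hat h(k)|\le2f\,(2\pi/\mathrm{SRF})^{2r}.
$$
The ratio of error to noise is thus at least $(\mathrm{SRF}/\pi)^{2r}/(4f)$, and $F$ can be arbitrarily large.
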